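\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\M{\mathbb{M}}
\def\X{\mathcal{X}}
\def\eps{\varepsilon}
\def\dt{\partial_t}
\def\zz{\mathsf{z}}
\def\ee{\mathsf{e}}
\def\sg{\mathsf{s}}
\def\YY{\mathsf{Y}}
\def\av#1{\langle #1\rangle}
\DeclareMathOperator{\diver}{div}

\begin{document}
\begin{center}
{\LARGE From finite elements to global solutions\\[.15cm]
of elastodynamics with local\\[.25cm] rate-dependent damage}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small\noindent
{\bf Abstract:} Global weak solutions are constructed for elastodynamics coupled with a local, irreversible and rate-dependent damage law, in two and three dimensions and for data of any size. The system is quasilinear and hyperbolic. It contains neither a damage gradient nor a viscous stress, and strain softening is allowed. The damage rate is either bounded or, if the compliance grows linearly with damage, of at most linear growth in the energy release rate. The solutions are strong limits of a staggered finite element scheme and satisfy the energy balance. A continuous dependence estimate around regular solutions is also proved.}

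\section{Introduction}

In this paper we solve, globally in time, the initial-boundary value problem
\begin{gather}
\dt^2u-\diver\sigma=f,\qquad e(u)=\A(z)\sigma\quad\text{in }Q:=\Omega\times(0,T),\label{p1}\\
\dt z+\beta(z)\ni g(z,Y),\qquad Y=\tfrac12\A'(z)\sigma:\sigma\quad\text{in }Q,\label{p2}\\
u=0\ \text{ on }\Gamma_D\times(0,T),\qquad \sigma{\bf n}=0\ \text{ on }(\partial\Omega\setminus\Gamma_D)\times(0,T),\label{p3}\\
u(0)=u_0,\quad \dt u(0)=v_0,\quad z(0)=z_0\quad\text{in }\Omega,\label{p4}
\end{gather}
which describes elastic waves that damage the body in which they travel. Here $\Omega$ is a bounded domain in $\R^2$ or $\R^3$, $u$ is the displacement, $e(u)$ its symmetrized gradient, $\sigma$ the stress and $f$ a body force. The compliance tensor $\A$ increases with the damage variable $z$, and $Y$ is the energy release rate. The function $g\ge0$ is nondecreasing in $Y$. The graph $\beta$ is the subdifferential of the indicator function of $(-\infty,z_*]$, so damage stops at a level $z_*\le+\infty$.

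Two examples will guide us. The first is the delay model of Allix and De\"u \cite{AD}, with a residual stiffness:
\begin{equation}\label{ex1}
\A(z)=\frac{\A_0}{1-z},\qquad z_*<1,\qquad g(z,Y)=\frac1\tau\Bigl(1-\exp\bigl(-a(F(Y)-z)^+\bigr)\Bigr).
\end{equation}
In the second, $z$ is a density of microcracks and the viscosity is linear:
\begin{equation}\label{ex2}
\A(z)=\A_0+z\A_1,\qquad z_*=+\infty,\qquad g(z,Y)=\frac1\tau\bigl(Y-\kappa(z)\bigr)^+ .
\end{equation}

The role of $\tau>0$ is seen by setting it to zero. Take \eqref{ex2} in one dimension with $\A_0=\A_1=1$. Under loading one finds $\sigma=\sqrt{2\kappa(z)}$ and $e(u)=(1+z)\sigma$. If $\kappa$ decreases while $(1+z)^2\kappa$ increases, the stress is a decreasing function of the strain, and \eqref{p1} becomes elliptic in space-time. This is the hyperbolic counterpart of backward diffusion. Ba\v zant and Belytschko \cite{BB} showed that the strain then localizes on a set of measure zero. Rate dependence was proposed as a remedy by Simo and Ju \cite{SJ} for damage and by Needleman \cite{Ne} for plasticity, and it is widely used in computations. One would like to know whether it suffices to make the problem solvable in several dimensions, and whether finite element approximations are then compact. The difficulty is that $z$ is a coefficient in the principal part of \eqref{p1}, while \eqref{p2} gives it no regularity in space.

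The analytical literature has mostly followed another route, that of Fr\'emond and Nedjar \cite{FN}, in which a gradient of $z$ enters the energy. We refer to \cite{BS,KRZ} and to the account in \cite{CLR}. With inertia, a Kelvin--Voigt stress is usually added as well \cite{LOS,LRTT,DRS,LRR}. Caponi \cite{Ca} treats undamped waves, with a gradient term and a dissipation of higher order. For rate-independent damage without gradients, minimizing sequences form microstructures, and one obtains homogenized or measure-valued evolutions \cite{FG,FKS}; see \cite{GLS} for the dynamic case. For \eqref{p1}--\eqref{p4} as it stands we know of no global existence theorem in two or three dimensions. We prove one for a class of laws that contains \eqref{ex1} and \eqref{ex2}.

Our starting point is an argument of Colli and Scarpa \cite{CS}. They let the gradient coefficient vanish in the viscous Cahn--Hilliard equation, where the nonlinearity is not monotone and no strong compactness is available for it. They multiply by a weight $e^{-Rt}$, so that the rate term restores monotonicity. They then identify the limit by comparing the upper limit of an energy relation with the corresponding identity for the limit equation.

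In our problem $R$ would have to dominate $|\sigma|^2$, which is unbounded, and a rough weight depending on $x$ cannot be inserted in the wave equation. We therefore use the two devices at different stages, on a Young measure carried by the time histories of material points. The comparison of energies is made globally and without weight. It shows that no energy passes to waves of infinite frequency, and that each history obeys the damage law. The weight is then used at one point $x$ at a time, with an exponent depending on $x$, and shows that no microstructure forms. The link between the two stages is a div-curl identity for stress and strain at two different times.

Several other ingredients have precedents. Joly, M\'etivier and Rauch \cite{JMR} separated propagating from static oscillations, and used weights depending on $(x,t)$, for the Maxwell--Landau--Lifshitz system. That system is semilinear, so the separation is a Fourier projection; this tool is not available here. Propagation of compactness appears in \cite{FD,LM} for viscous materials, and a comparison of energies is used in \cite{BrBu} for compressible Stokes flow. Young measures with correlations in time are used in \cite{FKS}. We write the damage law through De Giorgi's energy-dissipation principle, as in \cite{MRS}. Lipschitz truncations were applied to the div-curl lemma in \cite{CDM} and to finite elements in \cite{DKS}.

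Section~\ref{results} contains the assumptions, the scheme and the statements. In Section~\ref{conv} we derive the uniform estimates and pass to the limit. Section~\ref{dep} deals with continuous dependence.

\section{Main results}\label{results}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, let $\Gamma_D\subseteq\partial\Omega$ be closed and possibly empty, and let $T>0$ be arbitrary. We set $Q_t:=\Omega\times(0,t)$ and $H:=L^2(\Omega;\R^d)$, and we write $\M$ for the symmetric $d\times d$ matrices. Let $\mathcal V$ be the set of smooth vector fields on $\R^d$ that vanish near $\Gamma_D$, and let $V_s$ be its closure in $W^{1,s}(\Omega;\R^d)$. For $4/3\le s\le2$ we have $V_s\subset H$, and Korn's inequality gives
\begin{equation}\label{korn}
\|w\|_{V_s}\le C\bigl(\|e(w)\|_{L^s(\Omega)}+\|w\|_H\bigr)\quad\text{for all }w\in V_s .
\end{equation}

We fix conforming, uniformly shape-regular triangulations $\mathcal T_n$ that cover $\overline\Omega$, with mesh sizes $\delta_n\to0$. They need not fit the boundary. Let $X_n\subset V_2$ consist of the restrictions to $\Omega$ of the continuous piecewise affine fields that vanish on $\Gamma_D$. If $w\in\mathcal V$, its nodal interpolant $I_nw$ belongs to $X_n$ for large $n$ and tends to $w$ in $W^{1,\infty}(\Omega)$.

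The following four tools will be used.

\smallskip\noindent{\bf (T1)} {\it Young measures} \cite{Bal}. Let $\X$ be a locally compact separable metric space, and let $\xi_n:\Omega\to\X$ be a tight sequence of measurable maps. Then a subsequence generates a measurable family $(\nu_x)$ of probability measures with these properties:
\begin{itemize}
\item $\liminf\int_\Omega F(\xi_n)\ge\int_\Omega\int F\,d\nu_x\,dx$ if $F\ge0$ is lower semicontinuous;
\item $F(\xi_n)\rightharpoonup\int F\,d\nu_x$ in $L^1(\Omega)$ if $F$ is continuous and $F(\xi_n)$ is uniformly integrable;
\item for a.e.\ $x$, every point of the support of $\nu_x$ is a cluster point of $(\xi_n(x))$;
\item if $\pi$ maps $\X$ continuously into a separable metric space and is $\nu_x$-a.e.\ constant for a.e.\ $x$, then $\pi(\xi_n)$ converges in measure to this constant.
\end{itemize}

\noindent{\bf (T2)} {\it Ioffe's theorem} \cite{Io}. Let $F(t,a,b)\in[0,+\infty]$ be lower semicontinuous, and convex in $b$. Then $\int_0^TF(t,a(t),b(t))\,dt$ is sequentially lower semicontinuous under strong $L^1$ convergence of $a$ and weak $L^1$ convergence of $b$.

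\smallskip\noindent{\bf (T3)} {\it Lipschitz truncation} \cite{AF}. For $1<s<\infty$, $w\in W^{1,s}(\R^d)$ and $\lambda>0$ there is $w^\lambda$ with $\|w^\lambda\|_{W^{1,\infty}}\le C\lambda$ and $|\{w^\lambda\ne w\}|\le C\lambda^{-s}\|w\|_{W^{1,s}}^s$.

\smallskip\noindent{\bf (T4)} {\it Quasi-interpolation} \cite{SZ}. There are linear operators $\Pi_n$, with values in the continuous piecewise affine fields, such that $\|\Pi_nw\|_{W^{1,s}(K)}\le C\|w\|_{W^{1,s}(\omega_K)}$ for $1\le s\le\infty$ and $K\in\mathcal T_n$. Here $\omega_K$ is the union of the simplices that meet $K$. Moreover, $\Pi_nw=w$ on $K$ if $w$ is continuous and piecewise affine on $\omega_K$.

\smallskip
We now list the assumptions. Let $z_*\in(0,+\infty]$ and $I:=[0,z_*]\cap\R$. Put $\chi(z):=1$ if $z<z_*$ and $\chi(z_*):=0$. The function $\A$ is of class $C^1$ on $I$, with values in the symmetric operators on $\M$. For some $c_0,L>0$ we require
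\begin{gather}
\A(0)\ge c_0,\qquad 0\le\A'(z)\le L,\qquad \A'\text{ Lipschitz continuous},\label{hA}\\
g:I\times[0,\infty)\to[0,\infty),\qquad g(z,0)=0,\qquad g(z,\cdot)\text{ nondecreasing},\label{hg1}\\
|g(z,Y)-g(\bar z,\bar Y)|\le L|Y-\bar Y|+L(1+\bar Y)|z-\bar z| .\label{hg2}
\end{gather}
In addition, one of the following conditions has to hold:
\begin{itemize}
\item[(a)] $g\le L$. In this case we set $q:=2$ and $r:=\infty$.
\item[(b)] $z_*=+\infty$, $\A'\ge c_0$, and $c_0Y^\theta-L\le g(z,Y)\le L(1+Y^\theta)$ for some $\theta\in(0,1]$. In this case we set $q:=2+2\theta$ and $r:=1+1/\theta$.
\end{itemize}
In both cases $1/r+2/q=1$ and $r\ge2$, and the conjugate exponent $q'$ lies in $[4/3,2]$. The data satisfy
\begin{equation}\label{hdata}
u_0\in V_2,\quad v_0\in H,\quad z_0\in L^\infty(\Omega;I),\quad f\in L^1(0,T;H).
\end{equation}
We write $\C:=\A^{-1}$ and
\[
Y(z,\sigma):=\tfrac12\A'(z)\sigma:\sigma,\qquad y(z,e):=Y(z,\C(z)e)=-\tfrac12\C'(z)e:e .
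\]
Thus $y(z,\cdot)$ is a nonnegative quadratic form.

\begin{rmk}
Let $\A_0,\A_1$ be positive definite and $a,\tau>0$. Example \eqref{ex1} falls under (a) if $F$ is nondecreasing and Lipschitz continuous with $F(0)=0$. Example \eqref{ex2} falls under (b) if $\kappa\ge0$ is bounded and Lipschitz continuous; there the stiffness has no positive lower bound. Case (a) also contains $g=\min\{\tau^{-1}(Y-\kappa(z))^+,L\}$ for any $\A$ as in \eqref{hA}, any $z_*$ and an arbitrarily large $L$. No convexity of the free energy is needed.
\end{rmk}

\begin{dfn}\label{defsol}
A \emph{solution} of \eqref{p1}--\eqref{p4} is a triplet $(u,z,\sigma)$ with
\begin{gather*}
u\in L^\infty(0,T;V_{q'})\cap W^{1,\infty}(0,T;H),\qquad z,\ \dt z\in L^r(Q),\qquad z\in I\text{ a.e.},\\
\sigma\in L^q(Q;\M)\cap L^\infty(0,T;L^2(\Omega;\M)),
\end{gather*}
such that $u(0)=u_0$, $z(0)=z_0$,
\begin{gather}
e(u)=\A(z)\sigma,\qquad \dt z=\chi(z)\,g(z,Y(z,\sigma))\qquad\text{a.e.\ in }Q,\label{law}\\
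-\int_Q\phi'\,\dt u\cdot w+\int_Q\phi\,\sigma:e(w)=\int_Q\phi\,f\cdot w+\phi(0)\int_\Omega v_0\cdot w\label{mom}
\end{gather}
for all $w\in V_{q'}$ and $\phi\in C_c^\infty([0,T))$, and such that for a.e.\ $t\in(0,T)$
\begin{equation}\label{bal}
\frac12\int_\Omega\bigl(|\dt u|^2+\A(z)\sigma:\sigma\bigr)(t)+\int_{Q_t}Y(z,\sigma)\,\dt z=E_0+\int_{Q_t}f\cdot\dt u .
\end{equation}
Here $E_0:=\frac12\int_\Omega\bigl(|v_0|^2+\C(z_0)e(u_0):e(u_0)\bigr)$.
\end{dfn}

The second relation in \eqref{law} is equivalent to \eqref{p2}, since $\dt z=0$ a.e.\ on $\{z=z_*\}$. The equality \eqref{bal} says that damage is the only source of dissipation; none is due to shocks.

We turn to the scheme. Choose $u_{0,n}\in X_n$ with $u_{0,n}\to u_0$ in $V_2$, and uniformly bounded measurable functions $z_{0,n}:\Omega\to I$ with $z_{0,n}\to z_0$ a.e. Choose time steps $h_n\to0$ with $T/h_n\in\mathbb N$, and put $t_k:=kh_n$. Start from $u^0:=u_{0,n}$, $v^0:=v_0$ and $z_n(0):=z_{0,n}$. At step $k$, first find $u^k\in X_n$ such that, with $v^k:=(u^k-u^{k-1})/h_n$,
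\begin{equation}\label{s1}
\int_\Omega(v^k-v^{k-1})\cdot w+h_n\int_\Omega\C(z_n(t_{k-1}))e(u^k):e(w)=\int_{t_{k-1}}^{t_k}\!\int_\Omega f\cdot w
\end{equation}
for all $w\in X_n$. Then extend $z_n$ by solving, for a.e.\ $x$,
\begin{equation}\label{s2}
\dt z_n=\chi(z_n)\,g\bigl(z_n,y(z_n,e(u^k))\bigr)\quad\text{in }(t_{k-1},t_k).
\end{equation}
If $z_{0,n}$ is constant on each simplex, so is $z_n(t)$. On $(t_{k-1},t_k]$ we define
\[
u_n:=u^k,\quad v_n:=v^k,\quad \sigma_n:=\C(z_n(t_{k-1}))e(u^k),\quad Y_n:=y(z_n,e(u^k)).
\]

\begin{thm}\label{thm1}
Assume \eqref{hA}--\eqref{hdata} and one of {\rm(a)}, {\rm(b)}. Then the scheme \eqref{s1}--\eqref{s2} has a unique solution. For $t\in(t_{k-1},t_k]$ it satisfies
\begin{equation}\label{den}
\frac12\int_\Omega\bigl(|v_n|^2+\C(z_n)e(u_n):e(u_n)\bigr)(t)+\int_{Q_t}Y_n\dt z_n\le E_{0,n}+\int_{Q_{t_k}}f\cdot v_n ,
\end{equation}
where $E_{0,n}$ is the energy of $(u_{0,n},v_0,z_{0,n})$.
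\end{thm}

\begin{thm}\label{thm2}
Under the same assumptions, problem \eqref{p1}--\eqref{p4} has a solution. More precisely, every subsequence of the discrete solutions has a further subsequence along which, for some solution $(u,z,\sigma)$,
\begin{gather}
u_n\to u\quad\text{in }L^{q'}(0,T;V_{q'}),\qquad v_n\to\dt u\quad\text{in }L^2(Q),\label{c1}\\
z_n\to z\quad\text{in }L^1(\Omega;C^0([0,T])),\label{c2}\\
Y_n\dt z_n\to Y(z,\sigma)\,\dt z\quad\text{in }L^1(Q_t)\text{ for every }t<T.\label{c3}
\end{gather}
\end{thm}

\begin{rmk}
All these convergences are strong, and no relation between $h_n$ and $\delta_n$ is imposed. By \eqref{c2}, damage does not keep oscillating at the scale of the mesh. By \eqref{c3}, dissipation does not concentrate on bands of vanishing volume.
\end{rmk}

\begin{thm}\label{thm3}
Under the same assumptions, suppose that $z_*=+\infty$ or that $g(z_*,\cdot)=0$. Let $(u,z,\sigma)$ and $(\tilde u,\tilde z,\tilde\sigma)$ be solutions for two sets of data as in \eqref{hdata}, and let $\tilde\sigma,\dt\tilde\sigma\in L^\infty(Q)$. Then
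\begin{align}
&\|\dt u-\dt\tilde u\|_{L^\infty(0,T;H)}+\|\sigma-\tilde\sigma\|_{L^\infty(0,T;L^2(\Omega))}+\|z-\tilde z\|_{L^\infty(0,T;L^2(\Omega))}\nonumber\\
&\quad\le C\Bigl[\|u_0-\tilde u_0\|_{V_2}+\|v_0-\tilde v_0\|_H+\|z_0-\tilde z_0\|_{L^2(\Omega)}+\|f-\tilde f\|_{L^1(0,T;H)}\Bigr].\label{cd}
\end{align}
The constant $C$ depends only on $\A$, $g$, $T$ and the $L^\infty$ norms of $z_0,\tilde z_0,\tilde\sigma,\dt\tilde\sigma$.
\end{thm}

\begin{rmk}
We do not prove uniqueness for general solutions. If a regular solution as in Theorem~\ref{thm3} exists, it is the only solution, and the whole discrete sequence converges to it. Our assumptions leave out an unbounded rate combined with a finite $z_*$, because the dissipation then gives no extra integrability of $\sigma$ where $z=z_*$. Complete loss of stiffness in finite time and unilateral effects are not covered either.
\end{rmk}

\section{The convergence result}\label{conv}

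This section contains the proofs of Theorems~\ref{thm1} and~\ref{thm2}. The constants $c,C>0$ do not depend on $n$, and subsequences are not relabelled. In case (a), all the damage functions below are bounded by $\sup_n\|z_{0,n}\|_{L^\infty}+LT$. Hence, in both cases,
\begin{equation}\label{size}
c(1+z)\le\A(z)\le C(1+z)
\end{equation}
for all the values of $z$ that occur.

\subsection{The estimate on the energy}

Problem \eqref{s1} is linear, finite-dimensional and coercive. For fixed $x$, the function $z\mapsto g(z,y(z,e(u^k)))$ is nonnegative, bounded and Lipschitz continuous. So \eqref{s2} has a unique solution, which stays at $z_*$ if it reaches this value. The solution depends continuously on $z_n(t_{k-1})$ and $e(u^k)$, and is therefore measurable in $x$.

Write $e^k:=e(u^k)$ and $z^k:=z_n(t_k)$. The choice $w=v^k$ in \eqref{s1} gives
\[
\frac12\int_\Omega\bigl(|v^k|^2+\C(z^{k-1})e^k:e^k\bigr)\le\frac12\int_\Omega\bigl(|v^{k-1}|^2+\C(z^{k-1})e^{k-1}:e^{k-1}\bigr)+\int_{t_{k-1}}^{t_k}\!\int_\Omega f\cdot v^k .
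\]
For $t\in(t_{k-1},t_k]$, the chain rule yields
\[
\tfrac12\C(z_n(t))e^k:e^k+\int_{t_{k-1}}^tY_n\dt z_n=\tfrac12\C(z^{k-1})e^k:e^k .
\]
Summing over the steps we obtain \eqref{den}, and Theorem~\ref{thm1} is proved.

We have $E_{0,n}\to E_0$. By \eqref{den}, the number $M:=\sup_t\|v_n(t)\|_H$ satisfies $M^2/2\le E_{0,n}+M\|f\|_{L^1(0,T;H)}$. Thus the left-hand side of \eqref{den}, whose terms are nonnegative, is uniformly bounded. Letting $t\searrow t_{k-1}$ we also bound $\int_\Omega\C(z^{k-1})e^k:e^k$. It follows that
\begin{equation}\label{e1}
\|u_n\|_{L^\infty(0,T;H)}+\|v_n\|_{L^\infty(0,T;H)}+\|\sigma_n\|_{L^\infty(0,T;L^2(\Omega))}+\int_QY_n\dt z_n\le C .
\end{equation}

\subsection{The estimates on $z_n$ and $e(u_n)$}

In case (a) we have $0\le\dt z_n\le L$. In case (b), the upper bound on $g$ implies $g^r\le C(1+Yg)$. In both cases, therefore,
\begin{equation}\label{e2}
\|\dt z_n\|_{L^r(Q)}+\|z_n(T)\|_{L^r(\Omega)}\le C .
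\end{equation}
By \eqref{size}, $|e(u_n)|\le C(1+z_n)^{1/2}\bigl(\C(z_n)e(u_n):e(u_n)\bigr)^{1/2}$. Since $1/(2r)+1/2=1/q'$, H\"older's inequality and \eqref{korn} lead to
\begin{equation}\label{e3}
\|u_n\|_{L^\infty(0,T;V_{q'})}\le C .
\end{equation}
Along a subsequence, $u_n$, $v_n$ and $\sigma_n$ converge weakly$^*$ in the spaces of \eqref{e1} and \eqref{e3}. We call the limits $u$, $\dt u$ and $\sigma$, and we note that $u(0)=u_0$.

Let $\phi\in C_c^\infty([0,T))$ and put $\phi_n:=\phi(t_{k-1})$ on $(t_{k-1},t_k]$. Summation by parts in \eqref{s1} gives
\begin{equation}\label{dmom}
-\int_Q\phi'v_n\cdot w+\int_Q\phi_n\sigma_n:e(w)=\int_Q\phi_nf\cdot w+\phi(0)\int_\Omega v_0\cdot w\quad\text{for all }w\in X_n .
\end{equation}
Testing with $I_nw$, we obtain \eqref{mom} for all $w\in\mathcal V$. In particular, $\dt u$ is weakly continuous in $H$ with $\dt u(0)=v_0$. Also, $u$ is weakly continuous in $V_{q'}$.

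\subsection{The histories of material points}

Consider the separable reflexive space
\[
\mathcal B:=H^1(0,T)\times L^{q'}(0,T;\M)\times L^2(0,T;\M).
\]
Let $\X$ be the set of all $(\zz,\ee,\sg,N)\in\mathcal B\times[0,\infty)$ such that $\zz$ takes values in $I$ and $\|(\zz,\ee,\sg)\|_{\mathcal B}\le N$. We use the weak topology on $\mathcal B$. Then $\X$ is separable, metrizable and locally compact, and the sets $\{N\le R\}$ are compact. Convergence in $\X$ implies uniform convergence of $\zz$. Define
\[
\xi_n(x):=\bigl(z_n(x,\cdot),\,e(u_n)(x,\cdot),\,\sigma_n(x,\cdot),\,N_n(x)\bigr),
\]
where $N_n(x)$ is the $\mathcal B$-norm of the first three entries. By \eqref{e1}--\eqref{e3}, $N_n$ is bounded in $L^1(\Omega)$. Hence $(\xi_n)$ is tight, and a subsequence generates a Young measure $(\nu_x)$.

We denote integration with respect to $\nu_x$ by $\av{\cdot}$, and we set $\Xi:=\Omega\times\X$ and $\nu:=dx\otimes\nu_x$. The coordinates $\zz,\ee,\sg$ are regarded as measurable functions on $\Xi\times(0,T)$.

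For $\nu$-a.e.\ $(x,\xi)$, the point $\xi$ is the limit of a subsequence of $\xi_n(x)$. Along it, $z_n(x,\cdot)\to\zz$ uniformly, and $|z_n(x,t)-z_n(x,t_{k-1})|\le h_n^{1/2}N_n(x)\to0$ for $t\in(t_{k-1},t_k]$. Consequently
\begin{equation}\label{path}
\ee=\A(\zz)\sg,\qquad \zz(0)=z_0(x),\qquad \dt\zz\ge0\qquad\nu\text{-a.e.},
\end{equation}
and $\dt\zz\le L$ in case (a). From (T1) and the estimates we also get
\begin{gather}
\zz,\,\dt\zz\in L^r(\Xi\times(0,T)),\quad \ee\in L^{q'}(\Xi\times(0,T)),\quad\sg\in L^2(\Xi\times(0,T)),\label{int1}\\
\av{\ee}=e(u),\qquad\av{\sg}=\sigma\qquad\text{a.e.\ in }Q.\label{bary}
\end{gather}
For \eqref{bary}, apply (T1) to the continuous functions $\int_0^T\phi\,\ee$ and $\int_0^T\phi\,\sg$.

Next we write the damage law in variational form. Extend $g$ by zero for $Y<0$ and set
\begin{gather*}
\Psi(z,Y):=\int_0^Yg(z,s)\,ds,\qquad\Phi(z,b):=\sup_{Y\in\R}\bigl(bY-\Psi(z,Y)\bigr),\\
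\Lambda(z,b,e):=\Phi(z,b)+\chi(z)\Psi(z,y(z,e)).
\end{gather*}
The function $\Psi(z,\cdot)$ is convex, nondecreasing and $C^1$. So $\Lambda$ is nonnegative, lower semicontinuous and convex in $(b,e)$. Put $\YY:=y(\zz,\ee)$. For every element of $\X$ and a.e.\ $t$,
\begin{equation}\label{fen}
\Lambda(\zz,\dt\zz,\ee)\ge\YY\,\dt\zz,\quad\text{with equality if and only if }\ \dt\zz=\chi(\zz)g(\zz,\YY).
\end{equation}
On $\{\zz<z_*\}$ this is the Fenchel--Young inequality. On $\{\zz=z_*\}$ we have $\dt\zz=0$ a.e., and both sides vanish.

In particular, $\Lambda(z_n,\dt z_n,e(u_n))=Y_n\dt z_n$. By (T1), (T2) and \eqref{e1}, the function $\Lambda(\zz,\dt\zz,\ee)$ is integrable on $\Xi\times(0,T)$. In case (b) we have $\Psi(z,Y)\ge cY^{1+\theta}-C$ for $Y\ge0$, and $\YY\ge c|\sg|^2$. Thus, in both cases,
\begin{equation}\label{int2}
\sg\in L^q(\Xi\times(0,T)),\qquad\sigma\in L^q(Q).
\end{equation}
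By density, \eqref{mom} now holds for all $w\in V_{q'}$.

\subsection{The correlation between stress and strain}

\begin{lem}\label{divcurl}
For all $\phi,\psi\in C_c^\infty(0,T)$ we have
\[
\Bigl\langle\int_0^T\phi\,\sg:\int_0^T\psi\,\ee\Bigr\rangle=\int_0^T\phi\,\sigma:\int_0^T\psi\,e(u)\quad\text{a.e.\ in }\Omega .
\]
\end{lem}

\begin{proof}
Put $S_n:=\int_0^T\phi_n\sigma_n$ and $w_n:=\int_0^T\psi u_n\in X_n$. Then $S_n\rightharpoonup\bar S:=\int_0^T\phi\,\sigma$ in $L^2(\Omega)$, and $w_n$ is bounded in $V_{q'}$. Since $S_n-\int_0^T\phi\,\sigma_n\to0$ in $L^2(\Omega)$, the pair $(S_n,e(w_n))$ generates the image of $\nu_x$ under $\xi\mapsto(\int\phi\,\sg,\int\psi\,\ee)$. By \eqref{dmom},
\begin{equation}\label{ddiv}
\int_\Omega S_n:e(w)=\int_\Omega b_n\cdot w\quad\text{for all }w\in X_n,\qquad b_n:=\int_0^T(\phi_nf+\phi'v_n).
\end{equation}
Moreover $b_n\rightharpoonup b$ in $H$, and $-\diver\bar S=b$ in $\Omega$.

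Fix a ball $B\Subset\Omega$ and $\lambda\ge1$. Extend $w_n$ boundedly to $W^{1,q'}(\R^d)$ and let $w_n^\lambda$ be given by (T3). The difference $w_n^\lambda-w_n$ is bounded in $W^{1,q'}$ uniformly in $n$ and $\lambda$, and it vanishes outside a set of measure $C\lambda^{-q'}$. Set $\tilde w_n:=\Pi_nw_n^\lambda$. For large $n$ we have $\tilde w_n-w_n=\Pi_n(w_n^\lambda-w_n)$ in $B$. So (T4) and H\"older's inequality give
\begin{equation}\label{trunc}
\|\tilde w_n\|_{W^{1,\infty}(B)}\le C\lambda,\quad\|\tilde w_n-w_n\|_{W^{1,q'}(B)}\le C,\quad\|\tilde w_n-w_n\|_{W^{1,1}(B)}\le C\lambda^{1-q'} .
\end{equation}
Along a subsequence, $\tilde w_n\to\tilde w$ uniformly and weakly$^*$ in $W^{1,\infty}(B)$, and the triplet $(S_n,e(w_n),e(\tilde w_n))$ generates a Young measure $\mu_x$ on $B$. We call its variables $(S,a,\tilde a)$.

Let $\omega\in C_c^\infty(B)$. Since $\tilde w_n$ is affine on each simplex,
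\[
\|I_n(\omega\tilde w_n)-\omega\tilde w_n\|_{W^{1,\infty}}\le C_\omega\lambda\,\delta_n\to0 .
\]
We take $w=I_n(\omega\tilde w_n)$ in \eqref{ddiv} and find
\[
\lim_n\int_B\omega\,S_n:e(\tilde w_n)=\int_B\omega\,b\cdot\tilde w-\int_B\bar S:(\tilde w\otimes\nabla\omega)=\int_B\omega\,\bar S:e(\tilde w).
\]
The products $S_n:e(\tilde w_n)$ are bounded in $L^2(B)$. Hence $\int(S-\bar S):\tilde a\,d\mu_x=0$ for a.e.\ $x\in B$. For $R>0$, we deduce from \eqref{trunc} that
\begin{align*}
\int_B\Bigl|\int(S-\bar S):a\,d\mu_x\Bigr|&\le\int_B\int|S-\bar S|\,|a-\tilde a|\,d\mu_x\\
&\le CR\lambda^{1-q'}+C\Bigl(\int_B\int_{\{|S-\bar S|>R\}}|S-\bar S|^q\,d\mu_x\Bigr)^{1/q}.
\end{align*}
The left-hand side and the last integral depend only on $\nu$, and not on $\lambda$. We let $\lambda\to\infty$ and then, using \eqref{int2}, $R\to\infty$. The left-hand side vanishes, which proves the claim.
\end{proof}

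Let $\eta_\eps$ be a standard mollifier in time, supported in $(-\eps,\eps)$, and denote convolution with it by a superscript $\eps$. For $t\in(\eps,T-\eps)$, choose $\phi=\eta_\eps(t-\cdot)$ and $\psi=\eta_\eps'(t-\cdot)$ in the lemma. This gives
\begin{equation}\label{cor1}
\av{\sg^\eps:\dt\ee^\eps}=\sigma^\eps:\dt e(u)^\eps\quad\text{a.e.\ in }\Omega\times(\eps,T-\eps).
\end{equation}
Next choose $\phi=\psi=\eta_\eps(t-\cdot)$ and let $\eps\searrow0$. By \eqref{int1} and \eqref{int2} we obtain
\begin{equation}\label{cor2}
\av{\sg:\ee}=\sigma:e(u)\quad\text{a.e.\ in }Q.
\end{equation}

\subsection{The energy identity for the limit}

We need a version of Friedrichs' commutator lemma with a parameter.

\begin{lem}\label{comm}
Let $(\Xi,\nu)$ be a finite measure space. On $\Xi\times(0,T)$, let $\mathbb B$ take values in the symmetric operators on $\M$, with $\mathbb B,\dt\mathbb B\in L^r$. Let $\varsigma\in L^q$ and $p,\dt p\in L^{q'}$, and put $a:=\mathbb B\varsigma+p$. Then, for all $\phi\in C_c^\infty(0,T)$,
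\[
\lim_{\eps\searrow0}\int_0^T\!\!\int_\Xi\phi\,\varsigma^\eps:\dt a^\eps=\int_0^T\!\!\int_\Xi\Bigl(-\frac{\phi'}2\,\mathbb B\varsigma:\varsigma+\frac\phi2\,\dt\mathbb B\,\varsigma:\varsigma+\phi\,\dt p:\varsigma\Bigr).
\]
\end{lem}

\begin{proof}
We have $\dt a^\eps=\dt(\mathbb B\varsigma^\eps)+\dt p^\eps+R_\eps$, where
\[
R_\eps(t)=\int\eta_\eps'(s)\bigl(\mathbb B(t-s)-\mathbb B(t)\bigr)\varsigma(t-s)\,ds-\dt\mathbb B(t)\,\varsigma^\eps(t).
\]
Write $\mathbb B(t-s)-\mathbb B(t)=-s\int_0^1\dt\mathbb B(t-\vartheta s)\,d\vartheta$, and recall that $1/r+1/q=1/q'$ and $\int|s\,\eta_\eps'(s)|\,ds\le C$. On the support of $\phi$ we then have $\|R_\eps\|_{L^{q'}}\le C\|\dt\mathbb B\|_{L^r}\|\varsigma\|_{L^q}$.

If $\dt\varsigma\in L^q$, both $\dt(\mathbb B\varsigma)^\eps$ and $\dt(\mathbb B\varsigma^\eps)$ tend to $\dt(\mathbb B\varsigma)$ in $L^{q'}$ there, so $R_\eps\to0$. By density this holds for every $\varsigma\in L^q$. Finally,
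\[
\varsigma^\eps:\dt(\mathbb B\varsigma^\eps)=\tfrac12\dt(\mathbb B\varsigma^\eps:\varsigma^\eps)+\tfrac12\dt\mathbb B\,\varsigma^\eps:\varsigma^\eps .
\]
It remains to integrate by parts in time and to let $\eps\searrow0$.
\end{proof}

We mollify \eqref{mom} in time and test it by $\phi\,\dt u^\eps$, which takes values in $V_{q'}$. For $\phi\in C_c^\infty(0,T)$ this yields
\begin{equation}\label{macro}
\lim_{\eps\searrow0}\int_Q\phi\,\sigma^\eps:\dt e(u)^\eps=\int_Q\Bigl(\frac{\phi'}2|\dt u|^2+\phi\,f\cdot\dt u\Bigr).
\end{equation}
By \eqref{cor1}, the same limit is computed by Lemma~\ref{comm} with $\mathbb B=\A(\zz)$, $\varsigma=\sg$ and $p=0$. Note that $\frac12\dt\mathbb B\,\sg:\sg=\YY\,\dt\zz$. Hence there is a constant $E_*$ such that, for a.e.\ $t$,
\begin{equation}\label{eid}
\frac12\int_\Omega\bigl(|\dt u|^2+\av{\C(\zz)\ee:\ee}\bigr)(t)+\int_{Q_t}\av{\YY\,\dt\zz}=E_*+W(t),\quad W(t):=\int_{Q_t}f\cdot\dt u .
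\end{equation}

We claim that $E_*\ge E_0$. For $G\in L^\infty(\Omega;\M)$, \eqref{bary} implies
\[
\int_\Omega\av{\C(\zz)\ee:\ee}(t)\ge\int_\Omega\bigl(2\,G:e(u(t))-\av{\A(\zz(t))}G:G\bigr)\quad\text{for a.e.\ }t.
\]
As $t\searrow0$, the right-hand side tends to $\int_\Omega(2\,G:e(u_0)-\A(z_0)G:G)$, by \eqref{path} and the weak continuity of $u$. The supremum of this quantity over $G$ is $\int_\Omega\C(z_0)e(u_0):e(u_0)$. Moreover, $\liminf_{t\searrow0}\|\dt u(t)\|_H\ge\|v_0\|_H$. The claim follows by letting $t\searrow0$ in \eqref{eid}.

\subsection{The passage to the limit in the damage law}

We now compare the upper limit of \eqref{den} with \eqref{eid}, in the manner of \cite{CS}. Set
\begin{align*}
J_n^1&:=\frac12\int_Q|v_n|^2,&J^1&:=\frac12\int_Q|\dt u|^2,\\
J_n^2&:=\frac12\int_Q\C(z_n)e(u_n):e(u_n),&J^2&:=\frac12\int_Q\av{\C(\zz)\ee:\ee},\\
J_n^3&:=\int_Q(T-t)\,Y_n\dt z_n,&J^3&:=\int_Q(T-t)\av{\YY\,\dt\zz}.
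\end{align*}
The right-hand side of \eqref{den} tends boundedly to $E_0+W(t)$. Integrating \eqref{den} and \eqref{eid} over $(0,T)$, we get
\[
\limsup_n\,(J_n^1+J_n^2+J_n^3)\le\int_0^T(E_0+W)\le\int_0^T(E_*+W)=J^1+J^2+J^3 .
\]
On the other hand, $\liminf J_n^1\ge J^1$. By (T1), (T2) and \eqref{fen}, we also have $\liminf J_n^2\ge J^2$ and
\[
\liminf_nJ_n^3\ge\int_Q(T-t)\av{\Lambda(\zz,\dt\zz,\ee)}\ge J^3 .
\]
All these inequalities must be equalities. Therefore
\begin{equation}\label{Jconv}
E_*=E_0,\qquad J_n^i\to J^i\quad\text{for }i=1,2,3,
\end{equation}
and equality holds in \eqref{fen} almost everywhere. In other words,
\begin{equation}\label{pathlaw}
\dt\zz=\chi(\zz)\,g(\zz,Y(\zz,\sg))\quad\text{a.e.\ in }\Xi\times(0,T).
\end{equation}

\subsection{The estimate on the oscillations}

It remains to show that only one history occurs at each point. Fix $x$ outside a null set, so that the following statements hold. The relations \eqref{path} and \eqref{pathlaw} are satisfied $\nu_x$-a.e., and \eqref{bary} and \eqref{cor2} are satisfied for a.e.\ $t$. Furthermore, $\sg\in L^q(\X\times(0,T))$ and $\zz(T)\in L^r(\X)$ with respect to $\nu_x$. We write $\sigma$ for $\sigma(x,\cdot)\in L^q(0,T)$. Constants denoted by $C_x$ may depend on $x$.

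Let $\bar z$ solve
\[
\dt\bar z=\chi(\bar z)\,g(\bar z,Y(\bar z,\sigma)),\qquad\bar z(0)=z_0(x).
\]
The function $z\mapsto g(z,Y(z,\sigma))$ and its Lipschitz constant are bounded by $C(1+|\sigma|^2)$, which is integrable in time. So $\bar z$ exists on $[0,T]$ and is bounded. Put $\zeta:=\zz-\bar z$ and $\varsigma:=\sg-\sigma$.

By \eqref{bary} and \eqref{cor2}, $\av{\varsigma}=0$ and $\av{\varsigma:\ee}=0$. We decompose
\[
\ee=\A(\zz)\varsigma+\bigl(\A(\zz)-\A(\bar z)\bigr)\sigma+\A(\bar z)\sigma .
\]
The last term does not depend on the history, whence
\[
\av{\A(\zz)\varsigma:\varsigma}=-\bigl\langle(\A(\zz)-\A(\bar z))\sigma:\varsigma\bigr\rangle\le L|\sigma|\,\av{\zeta^2}^{1/2}\av{|\varsigma|^2}^{1/2}.
\]
All these averages are finite for a.e.\ $t$, because $1/r+2/q=1$ and $r\ge2$. With \eqref{size} we conclude that
\begin{equation}\label{cell}
\av{(1+\zz)|\varsigma|^2}\le C|\sigma|^2\av{\zeta^2}\quad\text{for a.e.\ }t.
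\end{equation}

Next we subtract the equations for $\zz$ and $\bar z$. Since $(1-\chi(z))g\in\beta(z)$ and $\beta$ is monotone, \eqref{hA} and \eqref{hg2} give
\[
\tfrac12\dt\zeta^2\le\zeta\bigl(g(\zz,Y(\zz,\sg))-g(\bar z,Y(\bar z,\sigma))\bigr)\le C|\zeta|\bigl(|\varsigma|^2+|\sigma||\varsigma|+(1+|\sigma|^2)|\zeta|\bigr).
\]
In the cubic term we use $|\zeta|\le C_x(1+\zz)$. By Young's inequality,
\[
\dt\zeta^2\le C_x\bigl((1+\zz)|\varsigma|^2+(1+|\sigma|^2)\zeta^2\bigr).
\]
We integrate in time, average with respect to $\nu_x$ and insert \eqref{cell}. The result is
\[
\av{\zeta^2}(t)\le D(t):=\int_0^tR'\,\av{\zeta^2},\qquad R(t):=C_x\int_0^t\bigl(1+|\sigma(x,s)|^2\bigr)\,ds .
\]
The function $\av{\zeta^2}$ is bounded, since $0\le\zz\le\zz(T)$. Thus $D$ is absolutely continuous and $(e^{-R}D)'\le0$. This is the exponential weight of \cite{CS}, now adapted to the point $x$. As $D(0)=0$, we obtain $\av{\zeta^2}=0$, and \eqref{cell} gives $\varsigma=0$. Setting $z:=\av{\zz}$, we have proved that, for a.e.\ $x$,
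\begin{equation}\label{dirac}
(\zz,\ee,\sg)=\bigl(z(x,\cdot),\,e(u)(x,\cdot),\,\sigma(x,\cdot)\bigr)\quad\nu_x\text{-a.e.}
\end{equation}

\subsection{The strong convergences}

By \eqref{dirac}, the relations \eqref{path} and \eqref{pathlaw} reduce to \eqref{law} and $z(0)=z_0$. The identity \eqref{eid} with $E_*=E_0$ is \eqref{bal}. The required regularity follows from \eqref{e1}, \eqref{e3}, \eqref{int1} and \eqref{int2}. Hence $(u,z,\sigma)$ is a solution.

By (T1), $z_n\to z$ in measure on $\Omega$ with values in $C^0([0,T])$. Together with \eqref{e2}, this gives \eqref{c2}. The convergence $J_n^1\to J^1$ implies $v_n\to\dt u$ in $L^2(Q)$, and then $u_n\to u$ in $L^\infty(0,T;H)$.

Put $a_n:=\C(z_n)^{1/2}e(u_n)$ and $a:=\C(z)^{1/2}e(u)$. The factors $\C(z_n)^{1/2}$ are bounded and converge in measure, so $a_n\rightharpoonup a$ in $L^2(Q)$. Since $J_n^2\to J^2$, the convergence is strong. Now
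\[
e(u_n)-e(u)=\A(z_n)^{1/2}(a_n-a)+\bigl(\A(z_n)^{1/2}-\A(z)^{1/2}\bigr)a ,
\]
and $\A(z_n)^{1/2}$ is bounded in $L^{2r}(Q)$. Both terms tend to zero in $L^{q'}(Q)$, the first by H\"older's inequality and the second by Vitali's theorem. With \eqref{korn} we obtain \eqref{c1}.

Finally, let $F_n:=(T-t)Y_n\dt z_n$ and $F:=(T-t)Y(z,\sigma)\dt z$. On $\{z<z_*\}$ we have $F_n\to F$ in measure, and on $\{z=z_*\}$ we have $F=0\le F_n$. So $(F-F_n)^+\to0$ in $L^1(Q)$ by dominated convergence. By \eqref{Jconv},
\[
\int_Q|F_n-F|=J_n^3-J^3+2\int_Q(F-F_n)^+\to0 .
\]
This is \eqref{c3}, and the proof of Theorem~\ref{thm2} is complete.

\section{Continuous dependence for the limit problem}\label{dep}

We prove Theorem~\ref{thm3}. Under its assumptions the factor $\chi$ can be dropped from \eqref{law}. Since $g(z,Y)\le LY$, the functions $\tilde z$ and $\dt\tilde z$ are bounded. Set
\[
w:=u-\tilde u,\qquad\varsigma:=\sigma-\tilde\sigma,\qquad\zeta:=z-\tilde z,\qquad p:=\bigl(\A(z)-\A(\tilde z)\bigr)\tilde\sigma .
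\]
Then $e(w)=\A(z)\varsigma+p$ and $p,\dt p\in L^r(Q)\subset L^{q'}(Q)$. We apply \eqref{macro} to the difference of the two momentum equations, and Lemma~\ref{comm} with $\Xi=\Omega$. It follows that
\[
\mathcal R:=\frac12\int_\Omega\bigl(|\dt w|^2+\A(z)\varsigma:\varsigma\bigr)
\]
agrees a.e.\ with an absolutely continuous function, and that
\begin{equation}\label{rel}
\mathcal R'+\int_\Omega\Bigl(\tfrac12\dt z\,\A'(z)\varsigma:\varsigma+\dt p:\varsigma\Bigr)=\int_\Omega(f-\tilde f)\cdot\dt w .
\end{equation}

Let us identify $\mathcal R(0)$. Denoting the first term of \eqref{bal} by $E(t)$, we have
\[
\mathcal R=E+\int_\Omega\Bigl(\tfrac12|\dt\tilde u|^2-\dt u\cdot\dt\tilde u-e(u):\tilde\sigma+\tfrac12\A(z)\tilde\sigma:\tilde\sigma\Bigr).
\]
Let $t\searrow0$ outside a null set. Then $E(t)\to E_0$ by \eqref{bal}. The elastic energy of the second solution is continuous in time. Hence its energy balance and the weak continuity of $\dt\tilde u$ imply $\dt\tilde u(t)\to\tilde v_0$ strongly in $H$. The other terms converge by the weak continuity of $u$ and $\dt u$ and the continuity of $z$ in $L^2(\Omega)$. Thus $\mathcal R(0)$ is the value given by the initial data, and
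\begin{equation}\label{R0}
\mathcal R(0)\le C\Bigl(\|u_0-\tilde u_0\|_{V_2}^2+\|v_0-\tilde v_0\|_H^2+\|z_0-\tilde z_0\|_{L^2(\Omega)}^2\Bigr).
\end{equation}

To estimate the integrand in \eqref{rel}, introduce
\[
\Delta:=Y(z,\sigma)-Y(z,\tilde\sigma)=\tfrac12\A'(z)\varsigma:\varsigma+\A'(z)\tilde\sigma:\varsigma .
\]
Since $|\dt p-\dt\zeta\,\A'(z)\tilde\sigma|\le C|\zeta|$ and $\dt\tilde z\ge0$, we have
\[
\tfrac12\dt z\,\A'(z)\varsigma:\varsigma+\dt p:\varsigma\ge\Delta\,\dt\zeta-C|\zeta||\varsigma| .
\]
By \eqref{hg1} and \eqref{hg2}, $\dt\zeta$ differs by at most $C|\zeta|$ from $g(z,Y(z,\sigma))-g(z,Y(z,\tilde\sigma))$. The latter quantity has the sign of $\Delta$ and modulus at most $L|\Delta|$. Therefore
\[
\Delta\,\dt\zeta\ge-C|\zeta||\Delta|,\qquad\zeta\,\dt\zeta\le C\bigl(|\zeta||\Delta|+\zeta^2\bigr).
\]
Moreover, $|\zeta|\le C(1+z)$, so that \eqref{size} gives $|\zeta||\Delta|\le C(\A(z)\varsigma:\varsigma+\zeta^2)$. Collecting these inequalities, we see that $G:=\mathcal R+\frac12\|\zeta\|_{L^2(\Omega)}^2$ satisfies
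\[
G'\le CG+\|f-\tilde f\|_H\sqrt{2G}\quad\text{a.e.\ in }(0,T).
\]
The Gronwall lemma and \eqref{R0} yield \eqref{cd}.

\end{document}
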